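\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}

\title{On tame coverings of rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcounter{theorem}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\oc}{\mathrm{oc}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\maketitle

\begin{abstract}
We prove that a tame geometric covering of a rigid analytic space is a covering space in the sense of de Jong, with no assumption on the singularities or on the ground field. Hence in residue characteristic zero the geometric arc fundamental group equals the de Jong fundamental group, and de Jong's coverings are local for the admissible topology. This settles the remaining case of a question of de Jong. In positive residue characteristic we construct an annulus on which the four notions of covering space considered by Achinger, Lara and Youcis are all different, even for connected coverings.
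\end{abstract}

\section{Introduction}

Let $K$ be a field complete for a nontrivial non-archimedean absolute value, with residue characteristic $p \geq 0$. Rigid spaces are assumed taut, and points and topological notions refer to the associated Berkovich space. Following \cite{ALY-arcs}, an \'etale and partially proper morphism $Y \to X$ of rigid $K$-spaces is a \emph{geometric covering} if it satisfies the \emph{arc criterion}: for every complete extension $L/K$, every smooth separated $L$-curve $C \to X_L$, and every embedding $[0,1] \to C$, each lift $[0,1) \to Y_C$ extends to a lift $[0,1] \to Y_C$.

Call a morphism \emph{ind-finite} if it is a disjoint union of finite \'etale morphisms. Let $\Cov_X$ be the category of geometric coverings of $X$. It has full subcategories
\begin{equation}
\label{equation-chain}
\Cov_X^{\oc} \subset \Cov_X^{\adm} \subset \Cov_X^{\et} \subset \Cov_X
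\end{equation}
consisting of the $Y \to X$ which become ind-finite on an open, an admissible, and an \'etale cover of $X$ respectively. The objects of $\Cov_X^{\oc}$ are the \emph{de Jong coverings} of \cite{deJong}. The category $\Cov_X^{\et}$ is equivalent to that of locally constant sheaves on Scholze's pro-\'etale site \cite[Theorem 3]{ALY-variants}.

We say $Y \to X$ is \emph{tame} if $\cH(y)/\cH(x)$ is tamely ramified for every $y \in Y$ with image $x$. That is, the extension has no defect, its residue extension is separable, and its ramification index is invertible in the residue field. We say $Y \to X$ is \emph{potentially tame} if it becomes tame on an \'etale cover of $X$.

\begin{thm}
\label{thm-tame}
Every potentially tame geometric covering of a rigid space is a de Jong covering.
\end{thm}

\begin{corollary}
\label{corollary-zero}
If $p = 0$, the four categories in (\ref{equation-chain}) are equal for every $X$. Thus de Jong coverings are stable under composition and arbitrary disjoint unions and are \'etale local on $X$. For connected $X$, the map $\pi_1^{\mathrm{ga}}(X) \to \pi_1^{\mathrm{dJ}}(X)$ from the geometric arc fundamental group to the de Jong fundamental group is an isomorphism.
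\end{corollary}

De Jong asked in \cite{deJong} whether $\Cov_X^{\oc} = \Cov_X^{\adm}$. Achinger, Lara and Youcis gave a counterexample in characteristic $p$ \cite[Theorem 1]{ALY-variants}, which Gaulhiac adapted to mixed characteristic \cite{Gaulhiac}. They expected a positive answer when $p = 0$, and they proved $\Cov_X^{\oc} = \Cov_X^{\et}$ when $p = 0$, $K$ is discretely valued, and $X$ is smooth and quasi-paracompact \cite[Corollary 4.17]{ALY-specialization}. Their argument also treats a class of tame objects of $\Cov_X^{\et}$ when $X$ has enough semistable formal models. Theorem \ref{thm-tame} removes these hypotheses on $K$ and $X$, and it applies to geometric coverings, for which no local finiteness is given to begin with.

The main step is the following statement, whose point is that $U$ does not depend on the subset being extended. By a \emph{domain} we mean a quasi-compact admissible open.

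\begin{thm}
\label{thm-extension}
Let $Y \to W$ be a potentially tame geometric covering of a compact rigid space. Let $F \subset W$ be a domain or a Zariski closed subset. Then $F$ has a neighborhood $U$ such that every clopen subset of $Y_F$ extends to a clopen subset of $Y_U$.
\end{thm}

The conclusion descends along arbitrary surjections of compact spaces. This lets us use the local uniformization theorems of Gabber and Temkin in place of resolution of singularities and semistable reduction.

Without tameness all three inclusions can be strict.

\begin{thm}
\label{thm-wild}
Assume $K$ is algebraically closed and $p > 0$. Let $c \in K$ satisfy $|p| < |c| < 1$ and let $X$ be the annulus $|c| \leq |t| \leq 1$. Then each of $\Cov_X^{\adm}$, $\Cov_X^{\et}$, $\Cov_X$ contains a connected object which is not in the preceding category in (\ref{equation-chain}).
\end{thm}

For $\Cov_X^{\adm}$ this is the phenomenon found in \cite{ALY-variants} and \cite{Gaulhiac}, and our examples build on the gluing construction used there. We know of no earlier connected examples for the other two inclusions.

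\section{Discs and annuli}

We use ``\'etale'' and ``smooth'' in the rigid sense, which is ``quasi-\'etale'' and ``quasi-smooth'' in Berkovich's terminology. A covering is \emph{split} if it is a disjoint union of copies of the base, called its \emph{sheets}.

We need the following results of \cite[Section 5]{ALY-arcs}. Geometric coverings include the finite \'etale morphisms, are stable under composition and disjoint unions, and are \'etale local on the target. Over a connected base, the fibre functors at any two geometric points are isomorphic. Note also that geometric coverings, and tame ones, are stable under base change, under extension of $K$, and under passing to clopen subspaces.

\begin{lemma}
\label{lemma-degree}
Let $Y \to X$ be a geometric covering. Every connected component of $Y$ maps onto a connected component of $X$. Moreover, $Y$ is ind-finite if and only if each of its connected components has a finite nonempty fibre.
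\end{lemma}

\begin{proof}
We may assume $X$ and $Y$ are connected. Then all geometric fibres have the same cardinality $n$, which gives the first statement. Suppose $n$ is finite. The points over a given $x \in X$ have disjoint neighborhoods which are finite \'etale over a connected neighborhood $U$ of $x$. Their degrees add up to at least $n$, so they exhaust $Y_U$.
\end{proof}

For finite Galois coverings of degree prime to $p$, the next lemma is contained in \cite[Section 6.3]{Berkovich-etale}.

\begin{lemma}
\label{lemma-curves}
Let $L/K$ be complete and algebraically closed, let $C \subset \mathbf{A}^1_L$ be an open disc or an open annulus, and let $Y \to C$ be a tame geometric covering.
\begin{enumerate}
\item If $C$ is a disc, then $Y$ is split.
\item If $C$ is an annulus with skeleton $S$, then $Y_S \to S$ is a local homeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y \in Y$ have image $x$ and set $n(y) = [\cH(y):\cH(x)]$. This field extension determines the germ of $Y \to C$ at $y$ \cite[Theorem 3.4.1]{Berkovich-etale}. Tameness gives the following descriptions.

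If $x$ has type 1 or 4, then $n(y) = 1$. If $x$ has type 3 and center $a$, then $\cH(y) = \cH(x)((t-a)^{1/n(y)})$. If $x$ has type 2, the extension is unramified and corresponds to a separable map $C_y \to \mathbf{P}^1$ of degree $n(y)$ between the residue curves. The closed points of $C_y$ correspond to the branches of $Y$ at $y$. A point with ramification index $e$ corresponds to a branch represented by an open annulus mapping with degree $e$ onto an open annulus of $C$, see \cite[Section 3]{CTT}. Along the skeleton of this annulus we have $n = e$, and at its points of type 2 the residue extension has the form $\widetilde{L}(u)/\widetilde{L}(u^e)$. This extension is separable, so $e$ is invertible in $\widetilde{L}$. Thus $C_y \to \mathbf{P}^1$ is tamely ramified.

1. The set $R = \{y : n(y) > 1\}$ is closed, since $Y \to C$ is a local isomorphism at the other points. We claim that every $y \in R$ is the starting point of a path in $R$ lifting a nontrivial segment which goes down from $x$, that is, away from $\infty$. For type 3, use the skeleton of the Kummer covering. For type 2, the Riemann--Hurwitz formula shows that $C_y \to \mathbf{P}^1$ is ramified over a point of $\mathbf{A}^1$, and we use the corresponding branch.

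Suppose $y \in R$, and order by extension the lifts in $R$, starting at $y$, of closed segments going down from $x$. A decreasing family of points of $C$ has a limit in $C$. Hence every chain has an upper bound, by the arc criterion and because $R$ is closed. A maximal element contradicts the claim. So $R$ is empty and $Y \to C$ is a local isomorphism. By the arc criterion, every segment of $C$ now lifts uniquely from any given lift of its starting point. As $C$ is uniquely arcwise connected and locally arcwise connected, this produces a section through each point of $Y$.

2. Take $C$ centered at $0$ and let $x \in S$. The components of $C \setminus S$ are open discs. So if $x$ has type 2, then $C_y \to \mathbf{P}^1$ is unramified over $\mathbf{G}_m$ by part 1, and being tame it is a Kummer covering. For both types 2 and 3 we get $\cH(y) = \cH(x)(t^{1/n(y)})$. The assertion is clear for the covering $u^{n(y)} = t$.
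\end{proof}

\section{Lifting homotopies}

In this section we lift to tame coverings the homotopies with which Berkovich contracts a space onto its skeleton \cite{Berkovich-contractible}. An \'etale map need not be a local homeomorphism, and distinct lifts of a path may merge. What we need is that they do not branch.

Let $q : Y \to Z$ be a continuous map. We call a path $\gamma : [0,1] \to Y$ \emph{isolated} if for each $r < 1$ there is a neighborhood $N$ of $\gamma(r)$ such that, for all $r' \geq r$ close enough to $r$, the only point of $N$ over $q(\gamma(r'))$ is $\gamma(r')$.

\begin{lemma}
\label{lemma-continuity}
Let $q : Y \to Z$ be a continuous map of locally compact Hausdorff spaces with discrete fibres. Let $T$ be a topological space and $\Psi : T \times [0,1] \to Y$ a map. Assume $q \circ \Psi$ and $\Psi(-,0)$ are continuous and each $\Psi(\tau,-)$ is an isolated path. Then $\Psi(-,r)$ is continuous for every $r$.
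\end{lemma}

\begin{proof}
Fix $\tau \in T$ and set $\gamma = \Psi(\tau,-)$. Let $E$ be the set of $r$ such that $\Psi(-,r)$ is continuous at $\tau$, so $0 \in E$. Given $r$, let $N$ be an arbitrarily small compact neighborhood of $\gamma(r)$ containing no other point of its fibre. Then $q(\gamma(r))$ is not in the compact set $q(\partial N)$. Hence there are a neighborhood $T'$ of $\tau$ and a connected neighborhood $J$ of $r$ in $[0,1]$ such that $\Psi(T' \times J)$ misses $\partial N$. For $\tau' \in T'$, the connected set $\Psi(\tau',J)$ is either in the interior of $N$ or disjoint from $N$. So if $J$ meets $E$, we have $\Psi(T' \times J) \subset N$ after shrinking $T'$.

It follows that $[0,r) \subset E$ implies $r \in E$. Suppose next that $r \in E$ and $r < 1$, and choose $N$ small enough for the definition of an isolated path. For $r' > r$ close to $r$, every cluster point of $\Psi(\tau',r')$ as $\tau' \to \tau$ is a point of $N$ over $q(\gamma(r'))$, so it equals $\gamma(r')$. Since $N$ is compact, $r' \in E$. Therefore $E = [0,1]$.
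\end{proof}

Now let $B$ be a rigid space and $q : Y \to \mathbf{A}^1_B$ an \'etale morphism. For $b \in B$, let $L$ be a completed algebraic closure of $\cH(b)$, let $G$ be the absolute Galois group of $\cH(b)$, and let $Y_L \to \mathbf{A}^1_L$ be the geometric fibre. The map $Y_L \to Y_b$ is surjective and topologically proper, and its fibres are the $G$-orbits \cite[Section 1.3]{Berkovich-spectral}.

\begin{lemma}
\label{lemma-galois}
Let $\gamma'$ be an isolated path in $Y_L$ with image $\alpha$ in $\mathbf{A}^1_L$. Assume the stabilizer of $\alpha(r)$ in $G$ fixes $\alpha(r')$ for all $r' \geq r$. Then the image $\gamma$ of $\gamma'$ in $Y$ is isolated.
\end{lemma}

\begin{proof}
Let $N$ be a compact neighborhood of $\gamma(r)$ containing no other point of its fibre. Its preimage $N' \subset Y_L$ is compact. The finitely many points of $N'$ over $\alpha(r)$ have the form $\sigma_i\gamma'(r)$ with $\sigma_i \in G$ fixing $\alpha(r)$. Each $\sigma_i\gamma'$ is isolated and lifts $\alpha$ on $[r,1]$. By compactness, for $r' \geq r$ close to $r$ the only points of $N'$ over $\alpha(r')$ are the $\sigma_i\gamma'(r')$, and they all map to $\gamma(r')$. We conclude because every point of $N$ over $q(\gamma(r'))$ has a preimage over $\alpha(r')$.
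\end{proof}

For $x \in \mathbf{A}^1_B$ and $r \in [0,1]$, define a point $x_r$ of the same fibre by
$$
|g(x_r)| = \max_j |g_j(x)|\, r^j, \qquad \text{where } g(t+u) = \sum\nolimits_j g_j(t)u^j .
$$
Here $g$ is a polynomial in $t$ whose coefficients are functions on an affinoid domain of $B$. The map $(x,r) \mapsto x_r$ is continuous and compatible with base change, and we have $x_0 = x$ and $(x_r)_{r'} = x_{r'}$ for $r' \geq r$. In a geometric fibre, $x_r$ stays at $x$ until $r$ reaches the radius of $x$ and then moves towards $\infty$. In particular this path satisfies the stabilizer condition of Lemma \ref{lemma-galois}. Let $\mathbf{D}$ denote the closed unit disc.

\begin{lemma}
\label{lemma-product}
Let $B$ be a rigid space and let $Y$ be a tame geometric covering of $B \times \{|t| < s\}$, where $s > 1$. Then there is a continuous retraction $Y_{B \times \mathbf{D}} \to Y_{B \times \{0\}}$.
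\end{lemma}

\begin{proof}
For $x \in B \times \mathbf{D}$ let $o$ be the origin of its fibre, so that $x_1 = o_1$. Consider the homotopy which follows $x_r$ from $r=0$ to $r=1$ and then $o_r$ from $r=1$ to $r=0$. Given $y$ over $x$, choose a preimage $y' \in Y_L$. By Lemma \ref{lemma-curves} the covering $Y_L$ is split, so we can lift the corresponding path in $\mathbf{A}^1_L$ to the sheet through $y'$. The image of this lift in $Y$ is isolated by Lemma \ref{lemma-galois}. Its endpoint depends continuously on $y$ by Lemma \ref{lemma-continuity}, and equals $y$ if $x = o$.
\end{proof}

A \emph{semistable chart} is the generic fibre $W$ of an affine formal scheme $\mathrm{Spf}(R)$ \'etale over
$$
\mathrm{Spf}\left(\mathcal{O}_{K'}\langle t_0,\dots,t_n\rangle/(t_0 \cdots t_m - \pi)\right),
$$
where $K'/K$ is finite, $0 \leq m \leq n$, and $0 < |\pi| < 1$. It is the union of the affinoid domains $W_j = \{|t_j|^{m+1} \leq |\pi|\}$ for $0 \leq j \leq m$. Let $\Sigma \subset W_0$ be the finite set of points lying over the Gauss point under the \'etale map $(t_1,\dots,t_n) : W \to \mathbf{A}^n_{K'}$.

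\begin{prop}
\label{prop-chart}
Let $Y$ be a tame geometric covering of a semistable chart $W$. There is a continuous retraction $\rho : Y_{W_0} \to Y_\Sigma$, and each $y$ is joined to $\rho(y)$ by a path in $Y_{W_0}$ along which $|g| = 1$ for every $g \in R$ with $|g(y)| = 1$. Moreover, $Y$ is ind-finite over each $W_j$.
\end{prop}

\begin{proof}
Fix $1 \leq i \leq n$ and view $\mathbf{A}^n$ as $\mathbf{A}^1_B$, with coordinate $t_i$ and $B = \mathbf{A}^{n-1}$. Let $q : Y \to \mathbf{A}^1_B$ be the resulting map. Given $y \in Y_{W_0}$ over $b \in B$, choose a preimage $y' \in Y_L$ and let $x$ be its image in $\mathbf{A}^1_L$. We will lift the path $x_r$ to an isolated path starting at $y'$. If $x$ is the Gauss point we take the constant path, so assume it is not.

The curve $W_L$ is the generic fibre of a formal scheme \'etale over $\mathcal{O}_L\langle t_i\rangle$ if $i > m$, and over $\mathcal{O}_L\langle t_0,t_i\rangle/(t_0t_i - a)$ if $i \leq m$. In the second case $|t_0(y)| < 1$ gives $0 < |a| < |t_i(x)| \leq 1$. Thus $x$ lies in the formal fibre $\Omega_0$ of a closed point, and $\Omega_0$ is an open disc of radius $1$ or the annulus $|a| < |t_i| < 1$. \'Etale maps induce isomorphisms on such formal fibres \cite[Lemma 4.4]{Berkovich-contractible}. So the image of $y'$ in $W_L$ lies in a formal fibre $\Omega$, open in $W_L$, which maps isomorphically to $\Omega_0$.

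For $r < 1$ we have $x_r \in \Omega_0$. If $\Omega_0$ is a disc, Lemma \ref{lemma-curves} lets us lift this path inside the sheet of $Y_\Omega$ through $y'$. If $\Omega_0$ is an annulus, we do the same until $x_r$ reaches the skeleton and pass to the limit by the arc criterion. We then continue along the skeleton using Lemma \ref{lemma-curves}.2 and the arc criterion. In either case Lemma \ref{lemma-curves} shows that the isolation condition holds at every $r < 1$.

As $r \to 1$, the cluster set of the path in the compact space $W_L$ is a nonempty connected subset of the finite fibre over the Gauss point. So the path converges in $W_L$, and the arc criterion extends our lift to $r = 1$. Along the lift, $|t_0|$ does not increase. Also, if $g \in R$ and $|g(y)| = 1$, then $|g| = 1$ on $\Omega$ and hence on the whole path.

By Lemmas \ref{lemma-galois} and \ref{lemma-continuity}, the endpoints define a continuous map $\rho_i : Y_{W_0} \to Y_{W_0}$. It is the identity on $Y_\Sigma$ because $q$ has discrete fibres. The formula defining $x_r$ shows that $\rho = \rho_n \circ \cdots \circ \rho_1$ has image in $Y_\Sigma$, as the Gauss norm is invariant under translation by points of the unit polydisc. Concatenating the paths proves the first statement.

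For $z \in Y_\Sigma$, the set $\rho^{-1}(z)$ is clopen and connected, and $z$ is its only point over $\Sigma$. Thus $Y_{W_0}$ is ind-finite by Lemma \ref{lemma-degree}. The other $W_j$ follow by symmetry.
\end{proof}

\section{Extending clopen subsets}

Fix a geometric covering $Y \to X$. Let $W$ be a compact rigid space over $X$ and $F \subset W$ a closed subset. By analogy with schemes, we call the pair $(W,F)$ \emph{$Y$-Henselian} if $F$ has a neighborhood $U$ such that every clopen subset of $Y_F$ extends to a clopen subset of $Y_U$. One can always take $U$ to be a domain, and then it has finitely many connected components. Lemma \ref{lemma-degree}, applied to a symmetric difference, gives the following uniqueness statement.
\begin{quote}
$(*)$ Two clopen subsets of $Y_U$ which agree over $F$ agree over every connected component of $U$ that meets $F$.
\end{quote}

\begin{lemma}
\label{lemma-descent}
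\begin{enumerate}
\item Let $f : W' \to W$ be a surjective morphism of compact rigid spaces over $X$. If $(W',f^{-1}(F))$ is $Y$-Henselian, so is $(W,F)$.
\item If $(W,F_1)$ and $(W,F_2)$ are $Y$-Henselian, so is $(W,F_1 \cup F_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $U' \subset W'$ be a domain which works for $f^{-1}(F)$, and set $U'' = U' \times_W U'$. The components of $U''$ which do not meet the preimage of $F$ have compact image in $W$, disjoint from $F$. Choose a neighborhood $U$ of $F$ which avoids this image and satisfies $f^{-1}(U) \subset U'$.

Let $S \subset Y_F$ be clopen and extend its preimage to a clopen subset $S' \subset Y_{U'}$. By $(*)$, the two preimages of $S'$ in $Y_{U''}$ agree over $U$. Any two points of $Y_{U'}$ with the same image in $Y_W$ are the projections of a point of $Y_{U''}$. Hence over $U$ the set $S'$ is the preimage of a subset of $Y_U$ extending $S$. This subset is clopen because $Y_{W'} \to Y_W$ is surjective and topologically proper.

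2. Let $U_i$ be a domain which works for $F_i$. Let $E$ be the union of the components of $U_1 \cap U_2$ not meeting $F_1 \cap F_2$. Since $E$ is compact, there are compact neighborhoods $V_i \subset U_i$ of $F_i$ with $V_1 \cap V_2 \cap E = \emptyset$. Given a clopen subset of $Y_{F_1 \cup F_2}$, extend its restriction to $Y_{F_i}$ over $U_i$. By $(*)$ the two extensions agree over $V_1 \cap V_2$, so they glue over $V_1 \cup V_2$.
\end{proof}

We will use two local uniformization theorems.
\begin{itemize}
\item (Gabber \cite[Expos\'e VII, Th\'eor\`eme 1.1]{Gabber}.) Let $S$ be an excellent integral scheme and $Z \subset S$ a proper closed subset. There is a finite covering $\{S_i \to S\}$ for the alteration topology such that each $S_i$ is regular and the preimage of $Z$ is the support of a strict normal crossings divisor, possibly empty. Such a covering is refined by a Zariski cover of a scheme proper and surjective over $S$ \cite[Expos\'e II, Section 3]{Gabber}.
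\item (Temkin \cite[Theorem 3.4.1]{Temkin}.) A compact smooth rigid space has an \'etale cover by finitely many semistable charts.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-extension}]
We must show that $(W,F)$ is $Y$-Henselian. Extending scalars to the completed perfection of $K$ induces homeomorphisms on all the spaces involved, so we may assume $K$ is perfect. By Lemma \ref{lemma-descent}.1 we may replace $W$ by the members of any finite family of affinoids over $W$ whose images cover $W$, and $F$ by its preimages.

\underline{Step 1.} Reduction to the case $W$ is smooth and $Y$ is tame.

We may assume $Y$ is tame and $W$ is affinoid with $\mathcal{O}(W)$ an integral domain. We may also assume $F \neq W$. Apply Gabber's theorem to the excellent scheme $S = \mathrm{Spec}(\mathcal{O}(W))$, with $Z$ corresponding to $F$ if $F$ is Zariski closed, and $Z = \emptyset$ otherwise. The analytification of a proper surjective $S$-scheme is compact and surjects onto $W$. Hence finitely many affinoid domains of the analytifications of the $S_i$ have images covering $W$. They are regular, and so smooth because $K$ is perfect. Thus we may assume $W$ is smooth and, in the Zariski closed case, that $F$ is a finite union of smooth divisors.

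\underline{Step 2.} The case $F$ is Zariski closed.

By Lemma \ref{lemma-descent} we may assume $F$ is the preimage of the hyperplane $t_n = 0$ under an \'etale map $W \to \mathbf{D}^n$. Then $W$ and $F \times \mathbf{D}$ are \'etale over $\mathbf{D}^n$ and agree over this hyperplane, so they agree over $|t_n| \leq \epsilon$ for small $\epsilon$. This is Kiehl's tubular neighborhood theorem \cite[Theorem 1.18]{Kiehl}. After rescaling $t_n$, Lemma \ref{lemma-product} gives a neighborhood $U$ of $F$ and a continuous retraction $Y_U \to Y_F$. We extend clopen subsets by taking preimages.

\underline{Step 3.} The case $F$ is a domain.

Choose a formal model of $W$ in which $F$ comes from an open formal subscheme \cite[Section 4]{Bosch-Lutkebohmert}. Using both parts of Lemma \ref{lemma-descent}, we reduce to $F = \{|g| = 1\}$ for a function $g$ with $|g| \leq 1$ on $W$. By Temkin's theorem we may assume $W$ is a semistable chart. Then $g \in R$, because the special fibre of $\mathrm{Spf}(R)$ is reduced. By Lemma \ref{lemma-descent}.1 and symmetry, it remains to treat $(W_0, F \cap W_0)$.

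Let $S \subset Y_{F \cap W_0}$ be clopen. By Proposition \ref{prop-chart}, each $y \in Y_{F \cap W_0}$ is joined to $\rho(y)$ by a path in $Y_{F \cap W_0}$. Hence the clopen subset $\rho^{-1}(S \cap Y_\Sigma)$ of $Y_{W_0}$ extends $S$.
\end{proof}

\begin{corollary}
\label{corollary-spread}
In the situation of Theorem \ref{thm-extension}, if $Y$ is ind-finite over $F$, then it is ind-finite over a neighborhood of $F$.
\end{corollary}

\begin{proof}
Let $U$ be a domain as in the theorem, all of whose components meet $F$. By Lemma \ref{lemma-degree}, a component $Y'$ of $Y_U$ contains a point $y$ over $F$. The component $S$ of $y$ in $Y_F$ extends to a clopen subset of $Y_U$, which must contain $Y'$. So the fibre of $Y'$ through $y$ lies in $S$ and is finite. Now apply Lemma \ref{lemma-degree} again.
\end{proof}

\section{Tame coverings}

\begin{proof}[Proof of Theorem \ref{thm-tame}]
Let $Y \to X$ be a potentially tame geometric covering and let $x \in X$. We want a neighborhood of $x$ over which $Y$ is ind-finite. By Lemma \ref{lemma-degree} this is a topological condition, so we may again assume $K$ is perfect. By Corollary \ref{corollary-spread}, it is enough to find a domain containing $x$, not necessarily in its interior, over which $Y$ is ind-finite. In particular we may assume $X$ is affinoid.

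\underline{Step 1.} The case $X$ is smooth at $x$.

By Temkin's theorem and Proposition \ref{prop-chart}, there are an affinoid $V'$ \'etale over $X$ and a point $x' \in V'$ over $x$ such that $Y_{V'}$ is ind-finite. We descend as in \cite[Section 4]{ALY-specialization}. An \'etale morphism of affinoids is, locally on the target for the admissible topology, an open immersion followed by a finite \'etale morphism \cite[Lemma 2.2.8]{Huber}. So after shrinking, $V'$ is a domain in a space $W'$ which is finite \'etale over an affinoid domain $V \ni x$ of $X$. By Corollary \ref{corollary-spread}, $Y$ is ind-finite over a neighborhood $U'$ of $x'$ in $W'$.

Replace $V$ by a connected affinoid neighborhood of $x$ in $V$, so small that the component $V''$ of $x'$ in its preimage lies in $U'$. Then $Y_{V''} \to Y_V$ is finite \'etale and surjective. Each component of $Y_V$ is therefore the image of a component of $Y_{V''}$, and has finite fibres. So $Y_V$ is ind-finite.

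\underline{Step 2.} The general case.

Let $Z \subset X$ be the Zariski closure of $x$ with its reduced structure. Since $K$ is perfect, the non-smooth locus of $Z$ is a proper Zariski closed subset, so it does not contain $x$. By Step 1, $Y$ is ind-finite over a neighborhood of $x$ in $Z$. Choose an affinoid neighborhood $W$ of $x$ in $X$ such that $Y$ is ind-finite over $W \cap Z$. Corollary \ref{corollary-spread} for the Zariski closed subset $W \cap Z$ of $W$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary-zero}]
If $p = 0$ every \'etale morphism is tame, so $\Cov_X = \Cov_X^{\oc}$. The stated permanence properties hold for $\Cov_X$. The two fundamental groups are the automorphism groups of the same fibre functor on the same category.
\end{proof}

\begin{corollary}
Every point of a rigid space $X$ has a neighborhood over which all tame geometric coverings of $X$ are ind-finite.
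\end{corollary}

\begin{proof}
Otherwise choose a counterexample for each neighborhood, and apply Theorem \ref{thm-tame} to their disjoint union.
\end{proof}

\section{Wild coverings}

In this section $K$, $c$, and $X$ are as in Theorem \ref{thm-wild}. Write $\eta_r$ for the maximal point of the disc $|t| \leq r$. We use the maps
$$
\varphi : \mathbf{D} \to \mathbf{D}, \quad t \mapsto t^p - ct, \qquad \qquad \psi : X \to \mathbf{D}, \quad t \mapsto t^p + c/t,
$$
the second of which is a form of Abhyankar's covering of the affine line \cite{Abhyankar}. Both are finite, and both are \'etale because $|p| < |c|$. We have $\psi(\eta_r) = \eta_{\max(r^p,|c|/r)}$. Thus $\psi$ folds the skeleton of $X$ at $\eta_\mu$, where $\mu = |c|^{1/(p+1)}$.

\begin{lemma}
\label{lemma-block}
For $s \in |K^\times|$ with $s < 1$, there is a finite \'etale covering $T_s \to \mathbf{D}$ which is split over $|t| < s$ and has two sheets there in which the lifts of $\eta_r$ have the same limit as $r$ increases to $s$.
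\end{lemma}

\begin{proof}
Set $\lambda = |c|^{1/(p-1)}$. For $z \in \mathcal{O}_K$ we have $\varphi(z+u) - \varphi(z) \equiv u^p - cu$ modulo $pu\,\mathcal{O}_K[u]$. So $\varphi$ maps each open disc of radius $r \leq \lambda$ isomorphically onto an open disc of radius $|c|r$. Consequently the iterate $\varphi^n$ is split over $|t| < \lambda|c|^n$, and its sheets are open discs of radius $\lambda$. The sheets centered at $0$ and at a root of $t^{p-1} = c$ are distinct, and in both the lifts of $\eta_r$ tend to $\eta_\lambda$. Choose $n$ with $\lambda|c|^n \leq s$ and pull back along $t \mapsto at$, where $|a| = \lambda|c|^n/s$.
\end{proof}

We now describe the gluing construction of \cite[Section 2]{ALY-variants} in the form we need. Set
$$
X^- = \{|c| \leq |t| \leq \mu\}, \qquad X^+ = \{\mu \leq |t| \leq 1\}, \qquad C = X^- \cap X^+ .
$$
Suppose given geometric coverings $Y_n^\pm \to X^\pm$ for $n \geq 1$, each split over $C$ and with two marked sheets over $C$. Glue the second marked sheet of $Y_n^+$ to the first of $Y_n^-$, and the second of $Y_n^-$ to the first of $Y_{n+1}^+$. Glue each remaining sheet of $Y_n^\pm$ over $C$ to a new copy of $X^\mp$. We call the result the \emph{chain} of the $Y_n^\pm$. Over $X^+$ and over $X^-$ it is a disjoint union of geometric coverings, so it is a geometric covering of $X$.

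In particular, let $s = (s_n^\pm)$ be a family in $|K^\times|$ with $|c| < s_n^- < \mu < s_n^+ < 1$. Let $Y_n^+$ be the restriction of $T_{s_n^+}$ to $X^+$, and let $Y_n^-$ be the pullback of $T_{|c|/s_n^-}$ along $c/t : X^- \to \mathbf{D}$. Mark the sheets given by Lemma \ref{lemma-block}, and denote the chain by $Y(s)$. It belongs to $\Cov_X^{\adm}$.

The marked sheets of $Y_n^\pm$ are joined by a path lying over the segment from $\eta_\mu$ to $\eta_{s_n^\pm}$. Let $\Gamma_k \subset Y(s)$ be the union of these paths for $n \geq k$. Then $\Gamma_1 \supset \Gamma_2 \supset \cdots$, and each $\Gamma_k$ is connected and has infinitely many points over $\eta_\mu$.

\begin{proof}[Proof of Theorem \ref{thm-wild}]
Each category in (\ref{equation-chain}) is stable under passing to connected components. Also, an ind-finite covering has no connected subset with an infinite fibre.

\underline{Step 1.} An object of $\Cov_X^{\adm}$ which is not in $\Cov_X^{\oc}$.

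Choose $s$ with $s_n^\pm \to \mu$. For large $k$ the set $\Gamma_k$ lies over any given neighborhood of $\eta_\mu$. So the component of $Y(s)$ containing $\Gamma_1$ is not a de Jong covering.

\underline{Step 2.} An object of $\Cov_X^{\et}$ which is not in $\Cov_X^{\adm}$.

Keep the same $s$, and let $Z \to \mathbf{D}$ be the composition of $Y(s) \to X$ with $\psi$. Choose a finite \'etale surjection $D' \to \mathbf{D}$ which splits $\psi$, and let $\sigma_0,\dots,\sigma_p : D' \to X$ be the resulting maps. The domains $\bigcap_i \sigma_i^{-1}(X^{\epsilon_i})$, for all choices of signs $\epsilon_i$, cover $D'$, and $Z$ is ind-finite over each of them. So $Z \in \Cov_{\mathbf{D}}^{\et}$.

The image of $\Gamma_1$ in $\mathbf{D}$ lies in the segment $[\eta_{\mu^p},\eta_1]$, which is contained in $X \subset \mathbf{D}$. Let $Y$ be the component of the restriction $Z_X$ which contains $\Gamma_1$. An admissible cover of $X$ is refined by a finite cover by domains, and a domain meets the skeleton in a finite union of closed intervals. So some member of the cover contains $[\eta_{\mu^p},\eta_b]$ for some $b > \mu^p$. Since $\psi$ folds the skeleton at $\eta_\mu$, the set $\Gamma_k$ lies over this segment for large $k$. Hence $Y \notin \Cov_X^{\adm}$.

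\underline{Step 3.} An object of $\Cov_X$ which is not in $\Cov_X^{\et}$.

The example is an analogue of a semicovering of the Hawaiian earring \cite{Brazas}. This time take $s_n^\pm = s^\pm$ independent of $n$. Over each of the open sets $|t| > s^-$ and $|t| < s^+$, the chain $Y(s)$ is a disjoint union of copies of the base and copies of a single finite \'etale covering. So it is split near every $K$-point. Let $Z_n \to \mathbf{D}$ be the composition of $Y(s) \to X$ with $\varphi^n \circ \psi$. This is a geometric covering which is split near $0$. The image of $\Gamma_1$ under $\psi$ lies in a closed disc of radius less than $1$ centered at $0$, and $|\varphi(t)| \leq \max(|t|^p,|ct|)$. Hence the subset $\Gamma_1$ of $Z_n$ lies over a disc $|t| \leq r_n$, with $r_n < 1$ and $r_n \to 0$.

Pull back $Z_n$ along the map $X^+ \to \mathbf{D}$ given by $t^N(t-1)$. If $N = N(n)$ is large, the pullback is split over $C$. The map restricts to an isomorphism from $|t-1| \leq r_n$ onto $|t| \leq r_n$. So the pullback contains a connected subset $\Delta_n$ which has an infinite fibre and lies over $|t-1| \leq r_n$. Let $P_n \to X^+$ be the component containing $\Delta_n$. By Lemma \ref{lemma-degree} it has infinitely many sheets over $C$, and we mark two of them.

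Form the chain with $P_n$ in place of $Y_n^+$, keeping the same $Y_n^-$. All the $P_n$ lie in one connected component $Y$ of this chain, and $Y \in \Cov_X$. Since $Y$ contains every $\Delta_n$, it is not ind-finite over any disc around the point $t = 1$. Every \'etale cover of $X$ has a section over such a disc, because $K$ is algebraically closed. Hence $Y \notin \Cov_X^{\et}$.
\end{proof}

\end{document}
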